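\documentclass[11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage{hyperref}
\calclayout

\numberwithin{equation}{subsection}
\newtheorem{Thm}[subsubsection]{Theorem}
\newtheorem{Lem}[subsubsection]{Lemma}
\newtheorem{Prop}[subsubsection]{Proposition}
\newtheorem{mainThm}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[subsubsection]{Definition}
\newtheorem{eg}[subsubsection]{Example}
\newtheorem{Rem}[subsubsection]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\qpbr}{\breve{\mathbb{Q}}_p}
\newcommand{\zpbr}{\breve{\mathbb{Z}}_p}
\newcommand{\af}{\mathbb{A}_f}
\newcommand{\g}{\mathsf{G}}
\newcommand{\h}{\mathsf{H}}
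\newcommand{\ho}{\mathsf{H}_1}
\newcommand{\f}{\mathsf{F}}
\newcommand{\x}{\mathsf{X}}
\newcommand{\gx}{(\mathsf{G},\mathsf{X})}
\newcommand{\hy}{(\mathsf{H},\mathsf{Y})}
\newcommand{\hyo}{(\mathsf{H}_1,\mathsf{Y}_1)}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Mhat}{\widehat{\mathcal{M}}}
\newcommand{\scrs}{\mathscr{S}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\spec}{Spec}
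\DeclareMathOperator{\spf}{Spf}
\DeclareMathOperator{\spd}{Spd}

\title[The fixed scheme of the Piatetski-Shapiro construction]{On the fixed scheme of the Piatetski-Shapiro construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Galois group $\Gamma$ of a totally real Galois field $\f$ acts on the canonical $p$-adic integral models attached to the Piatetski-Shapiro construction of a Shimura datum $\gx$. Let $\gx$ be of Hodge type, or of abelian type satisfying SV5. For every parahoric level and every prime $p$ unramified in $\f$, we prove that the fixed scheme is normal and flat. For a cofinal set of levels we identify it with an explicit disjoint union of canonical integral models. This gives a necessary and sufficient condition for it to be the integral model of $\gx$, strengthening a theorem of van Hoften and Sempliner. If $p$ ramifies in $\f$, the level is hyperspecial and $\g$ is not a torus, then the model of $\gx$ is a closed subscheme of the fixed scheme. It is never all of it, and it is open exactly when $\rH^1(\Gamma,\cO_\f\otimes\zp)=0$.
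\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Let $\gx$ be a Shimura datum of Hodge type and let $\f$ be a totally real Galois extension of $\Q$ with group $\Gamma$. The Piatetski-Shapiro construction attaches to these a Shimura datum $\hy$ with $\h=\Res_{\f/\Q}\g_\f$. Shrinking the center gives a $\Gamma$-stable subdatum $\hyo$ that contains $\gx$ and is again of Hodge type. Van Hoften and Sempliner \cite{vHS} compare the canonical $p$-adic integral models of the two data through the natural map
\[
\iota:\scrs_{K^\Gamma}\gx\longrightarrow \scrs_{K_1}\hyo^\Gamma
\]
to the fixed point scheme. They describe $\iota$ on the level of v-sheaves, where nilpotents are invisible, and they prove that it is an isomorphism of schemes under restrictions on $p$, $\f$ and $\g$. In this paper we determine exactly when $\iota$ is an isomorphism for a cofinal set of levels. For such levels we also compute its target whenever $p$ is unramified in $\f$.

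\subsection{Main results}\label{Sec:Main}
Let $\gx$ be a Shimura datum of abelian type satisfying Milne's axiom SV5, which means that the center of $\g$ has the same split rank over $\Q$ and over $\R$. This includes all data of Hodge type. Let $\chi:\g\to\mathsf D$ be the maximal quotient of $\g$ that is a split torus. Let $\ho\subset\h$ be the inverse image of $\mathsf D\subset\Res_{\f/\Q}\mathsf D_\f$ and let $\mathsf Y_1=\ho(\R)\cdot\x$. Then $\hyo$ is of abelian type and satisfies SV5. If $\gx$ is of Hodge type, then this is the datum of \cite[Section 3.6]{vHS}.

Fix a prime $p$, let $E$ be the completion of the reflex field at a place above $p$, and let $\cG$ be a parahoric model of $G=\g\otimes\qp$. Put $\cO_F=\cO_\f\otimes\zp$ and $\cH=\Res_{\cO_F/\zp}\cG_{\cO_F}$. The group scheme $\cH$ is parahoric precisely when $p$ is unramified in $\f$ or $\cG$ is reductive, see Remark \ref{Rem:Parahoric}, and we always assume that we are in one of these two cases. Throughout, $K=K^p\cH(\zp)$ and $K_1=K\cap\ho(\af)$, where $K^p\subset\h(\af^p)$ is a $\Gamma$-stable compact open subgroup that is neat and small enough for the integral models to be defined. As in \cite{vHS}, we call $K^p$ \emph{good} if $\rH^1(\Gamma,K^p)=\{1\}$. Consider the finite pointed set
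\[
\Sha(\g,\ho)=\ker\left(\Sha^1(\Q,\g)\to\Sha^1(\Q,\ho)\right).
\]

\begin{mainThm}[Section \ref{Sec:ProofMain}]\label{Thm:Unramified}
Assume that $p$ is unramified in $\f$.
\begin{enumerate}
\item For every $K^p$, the scheme $\scrs_{K_1}\hyo^\Gamma$ is normal and flat over $\cO_E$, and $\iota$ is an open and closed immersion.
\item The good subgroups $K^p$ are cofinal. For each of them there is an isomorphism
\[
\coprod_{P\in\Sha(\g,\ho)}\scrs_{K_P}(\g_P,\x_P)\xrightarrow{\ \sim\ }\scrs_{K_1}\hyo^\Gamma,
\]
where $(\g_P,\x_P,K_P)$ is the twist of $(\g,\x,K^\Gamma)$ by the torsor $P$. The trivial torsor contributes $\iota$.
\item If $\Sha(\g,\ho)$ is trivial, then $\iota$ is an isomorphism for every good $K^p$. Otherwise it is an isomorphism for no $K^p$.
\end{enumerate}
\end{mainThm}

This should be compared with \cite[Theorem 2]{vHS}. That theorem assumes in addition that $\gx$ is of Hodge type, that $p>2$, that $\f$ is everywhere tamely ramified, and that $\Sha^1(\Q,\g)\to\Sha^1(\f,\g)$ is injective (which forces $\Sha(\g,\ho)$ to be trivial). It concludes that $\iota$ is a universal homeomorphism for a cofinal set of $K^p$. It gives an isomorphism if $\cG$ is reductive, or if $p\nmid|\Gamma|\cdot|\pi_1(G^{\mathrm{der}})|$ and $G$ satisfies a tameness hypothesis.

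\subsubsection{} The next theorem shows that the remaining hypothesis of Theorem \ref{Thm:Unramified} is necessary, and says what is true without it.

\begin{mainThm}[Section \ref{Sec:ProofMain}]\label{Thm:Ramified}
Assume that $p$ ramifies in $\f$, that $\cG$ is reductive, and that $\g$ is not a torus. Then for every $K^p$ the map $\iota$ is a closed immersion and is not surjective. It is an open immersion if and only if $\rH^1(\Gamma,\cO_F)=0$.
\end{mainThm}

Thus, if $\g$ is not a torus, \emph{$\iota$ is an isomorphism for a cofinal set of $K^p$ if and only if $p$ is unramified in $\f$ and $\Sha(\g,\ho)$ is trivial.}

\begin{eg}
If $p$ is tamely ramified in $\f$, then $\cO_F$ is a projective $\zp[\Gamma]$-module, so $\iota$ is an open and closed immersion. If $\f=\Q(\sqrt2)$ and $p=2$, then $\rH^1(\Gamma,\cO_F)=\mathbb Z/2\mathbb Z$. So over $\mathbb Z_2$ the modular curve is not open in the fixed scheme of the Hilbert modular surface for $\f$, although it is open in the generic fiber.
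\end{eg}

\subsubsection{Integral local Shimura varieties} Both theorems rest on a local statement. For an admissible element $b\in G(\qpbr)$, let $\Mhat_{\cG,b}$ be the formal completion of the integral local Shimura variety at its base point, see Section \ref{Sec:ILSV}.

\begin{mainThm}[Section \ref{Sec:ProofLocal}]\label{Thm:Local}
For every admissible $b$, the following hold.
\begin{enumerate}
\item The v-sheaves $\Mhat_{\cG,b}$ and $\Mhat_{\cH,b}$ are represented by normal flat complete local rings $R_{\cG,b}$ and $R_{\cH,b}$ with reduced special fibers.
\item The map $R_{\cH,b}\to R_{\cG,b}$ is surjective.
\item If $\rH^1(\Gamma,\cO_F)=0$, then $\spf R_{\cG,b}=(\spf R_{\cH,b})^\Gamma$. The converse holds if $b$ is basic and $\g$ is not a torus.
\end{enumerate}
\end{mainThm}

\subsection{Motivation} One can always choose $\f$, unramified at $p$, so that $\ho\otimes\qp$ is quasi-split. The point of \cite{vHS} is that questions about $\gx$ then become equivariant questions about a quasi-split group. This method is used in \cite{vHS2}, where the fixed point theorem for Igusa stacks is extended to abelian type data. Theorem \ref{Thm:Unramified} makes it available for questions that depend on the scheme structure, at every prime and every parahoric level.

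Two things stand in the way of extending the arguments of \cite{vHS}. First, fixed points do not preserve smoothness when $p$ divides $|\Gamma|$. Second, local model diagrams are available for $p>2$ by \cite{KP,KPZ}, but only in some cases for $p=2$, see \cite{Yang} and the introduction of \cite{MW}. We do not use local model diagrams.

\subsection{Proofs of the main theorems} The generic fiber is handled by non-abelian cohomology, refining \cite[Section 3]{vHS}. Tameness of $\f$ is avoided by exponentiating free $\mathbb Z_\ell[\Gamma]$-lattices. The main work is in Theorem \ref{Thm:Local}.

\subsubsection{} For basic $b$, we identify $\Mhat_{\cG,b}$ with a deformation space of displays, and this in turn with a completion of the local model, compatibly with $\Gamma$. Parahoric displays were introduced by Pappas \cite{Pappas} and developed by Hoff \cite{Hoff}, using a torsor on the Witt vectors of the local model that is built from an integral Hodge embedding. Our deformation arguments are modeled on \cite{Zink,BP,KP}. The new point is a construction of that torsor which needs only a rational Hodge embedding. It exists over an absolute integral closure by a theorem of Ansch\"utz \cite{Ans}. We descend it one dilatation at a time, using the Frobenius splitting of the special fiber of the local model, proved in general by Cass and Louren\c{c}o \cite{CL}.

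\subsubsection{} Displays only see all deformations under a nilpotence condition, which is why we start with basic $b$. But the assertions of Theorem \ref{Thm:Local}, apart from the converse in (3), are open conditions on a Shimura variety and are constant on central leaves. It therefore suffices to know that the closure of each central leaf meets the basic locus. We check this with bounded isogenies, in the manner of Oort \cite{Oort}.

\subsection{Outline of the paper} Section \ref{Sec:Prelim} states the results that we use, and Section \ref{Sec:Generic} treats the generic fiber. In Section \ref{Sec:Torsor} we construct the torsor on the local model. We prove Theorem \ref{Thm:Local} for basic $b$ in Section \ref{Sec:Basic} and in general in Section \ref{Sec:Local}. In Section \ref{Sec:Integral} we deduce Theorems \ref{Thm:Unramified} and \ref{Thm:Ramified}.

\section{Preliminaries}\label{Sec:Prelim}

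\subsection{Witt vectors} Let $k=\overline{\mathbb F}_p$ and let $\sigma$ be the Frobenius of $\zpbr=W(k)$. For a $\zpbr$-algebra $B$, we make $W(B)$ a $\zpbr$-algebra through the Cartier map, so that its Frobenius $\varphi$ is $\sigma$-linear. We write $V$ for the Verschiebung, and $m_0\in\cG(B)$ for the image of $m\in\cG(W(B))$. For an ideal $I$ of a $\zp$-algebra $R$ we put $\cG(I)=\ker(\cG(R)\to\cG(R/I))$. The letter $C$ denotes a complete algebraically closed extension of $\breve E$.

For an integral perfectoid $\zpbr$-algebra $S$, let $\xi$ generate the kernel of $\theta:W(S^\flat)\to S$. If $S$ is $p$-torsion free, there is a $\sigma$-linear ring homomorphism
\[
\psi:W(S^\flat)\to W(S)
\]
with ghost components $(\theta\varphi,\theta\varphi^2,\dots)$. It commutes with $\varphi$, sends $[x]$ to $[x^\sharp]^p$, sends $\xi$ into $pW(S)^\times$, and surjects onto each $W_n(S)$. See \cite[Section 3]{BMS}, where $\psi=\theta_\infty\circ\varphi$.

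\subsection{Local models} Let $\cG$ be a parahoric model of a reductive group $G$ over $\qp$, and let $\mu$ be a conjugacy class of minuscule cocharacters with reflex field $E$. Let $\cO=\cO_{\breve E}$, with uniformizer $\pi$, and let $\fg=\Lie\cG_k$. Choose a maximal $\qpbr$-split torus $T_0$, defined over $\qp$, whose apartment contains the facet of $\cG$. Let $T$ be its centralizer and let $\cT_0\subset\cT\subset\cG$ be the connected N\'eron models.

Let $\M=\M_{\cG,\mu}$ be the local model over $\cO$. Its v-sheaf is the closure of the orbit of $\mu(\xi)$ in the Beilinson--Drinfeld Grassmannian $\Gr_\cG$. We use the following facts.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} The scheme $\M$ is normal, flat and projective, and the positive loop group acts on it through $\cG$. Its formation is functorial and commutes with products and unramified base change. The perfection of $\M_k$ is the $\mu$-admissible locus in the Witt vector affine flag variety. See \cite{AGLR} and \cite[Corollary 1.4]{GL}.
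\item\label{M2} The special fiber $\M_k$ is reduced and Frobenius split, see \cite[Section 1.4]{CL}.
\item\label{M3} Let $\lambda\in\mu$ be a cocharacter of $T$ that is dominant for a Borel subgroup containing $T$ and defined over $\qpbr$. It is defined over $\breve E$ and so gives a point $\lambda\in\M(\cO)$. The orbit maps $\cG_\cO\to\M$ through these points are smooth, and their images contain all generic points of $\M_k$. See \cite[Section 7]{AGLR}, in particular Lemma 7.6.
\end{enumerate}

\subsection{Integral local Shimura varieties}\label{Sec:ILSV} We call $b\in G(\qpbr)$ \emph{admissible} if the point $y_0=b^{-1}\cG(\zpbr)$ lies in $\M(k)$. We then write $(A,\mathfrak m)$ for the complete local ring of $\M$ at $y_0$. Let $\Mhat_{\cG,b}$ be the formal completion of $\mathcal M^{\mathrm{int}}_{\cG,b,\mu}$ at its base point. Up to isomorphism it only depends on the $\sigma$-conjugacy class of $b$ under $\cG(\zpbr)$.

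For a perfectoid Tate--Huber pair $(B,B^+)$ over $\cO$, put
\[
\cK^\flat(B)=\bigcup_\varpi\cG\big([\varpi]W(B^{\flat+})\big),
\]
where $\varpi$ runs over the pseudo-uniformizers of $B^{\flat+}$. Let $Y^\flat(B)$ be the set of $u\in\cG(W(B^{\flat+})[1/\xi])$ that are congruent to $b^{-1}$ modulo some $[\varpi]$ and whose class $y(u)$ in $\Gr_\cG$ lies in the local model.

\begin{Thm}[Gleason, see {\cite[Section 3.4]{PRlocal}}]\label{Thm:Gleason}
The map $y:Y^\flat\to\spd A$ is a v-torsor for right multiplication by $\cK^\flat$. There is also a map $Y^\flat\to\Mhat_{\cG,b}$, sending $u$ to the trivial $\cG$-torsor with Frobenius $u^{-1}$ and its canonical framing. It is a v-torsor for the action $m\bullet u=\varphi(m)um^{-1}$ of $\cK^\flat$.
\end{Thm}

\subsubsection{}\label{Sec:AdIso} A morphism inducing an isomorphism of adjoint groups, with matching facets, induces an isomorphism on these formal completions after extending scalars to the larger reflex field. This also holds for quasi-parahoric group schemes. See \cite[Propositions 4.2.1 and 5.3.1]{PRlocal}.

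\subsubsection{}\label{Sec:Bounded} Let $R$ be a normal complete Noetherian local ring with residue field $k$, flat over $\cO$. Then $R$ is the ring of functions bounded by one on the generic fiber of $\spd R$, by \cite[Theorem 7.4.1]{dJ} and \cite[Proposition 10.2.3]{SW}. In particular, an element of $R[1/p]$ that is integral at all continuous $\cO_C$-points lies in $R$. If $\Mhat_{\cG,b}\simeq\spd R$ for such a ring, we write $R=R_{\cG,b}$.

\subsection{Integral models of Shimura varieties} Canonical integral models in the sense of Pappas and Rapoport \cite{PRglobal} exist at all primes and all quasi-parahoric levels. For Hodge type data this is \cite[Theorem I]{DvHKZ}, and for abelian type data it is \cite[Theorem D]{MW}, extending \cite{DY}. They are unique and functorial. They are normal, flat and separated, and have the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{PRa} The prime-to-$p$ tower has finite \'etale transition maps. Its limit has the same points over $R$ and $R[1/p]$, for every discrete valuation ring $R$ of mixed characteristic over $\cO_E$.
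\item The $\cG$-shtuka on the generic fiber extends to the model. Thus a $k$-point $x$ carries a $\cG$-torsor $\mathcal P_x$ over $\zpbr$ with a Frobenius, and a section of $\mathcal P_x$ turns the Frobenius into an admissible element $b_x$.
\item Such a section determines an isomorphism $\spd\widehat\cO_x\simeq\Mhat_{\cG,b_x}$ compatible with shtukas. Here $\widehat\cO_x$ is the complete local ring after base change to $\cO$.
\end{enumerate}
The data in (b) and (c) are compatible with morphisms and with their composition, see \cite[Section 4.2]{vHS}.

We abbreviate $\scrs=\scrs_{K^\Gamma}\gx$ and $\scrs_1=\scrs_{K_1}\hyo$. The second model is formed with the quasi-parahoric $\cH_1$ defined by $\cH_1(\zpbr)=\cH(\zpbr)\cap\ho(\qpbr)$. We always push its shtuka out to $\cH$, which by Section \ref{Sec:AdIso} does not change the formal completions. Since $\cH(\zpbr)^\Gamma=\cG(\zpbr)$, the compatibilities above give the following, as in \cite[Section 5.1]{vHS}.

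\begin{Lem}\label{Lem:Completions}
Let $z\in\scrs_1(k)$ be fixed by $\Gamma$. Then $\Gamma$ acts semilinearly on the $\cH$-torsor $\mathcal P_z$. An invariant section gives an element $b\in G(\qpbr)$, admissible for $\cH$, and a $\Gamma$-equivariant isomorphism $\widehat\cO_z\simeq R_{\cH,b}$. If $z=\iota(x)$, then the invariant sections are the sections of $\mathcal P_x$, and each of them identifies $\widehat\cO_z\to\widehat\cO_x$ with $R_{\cH,b}\to R_{\cG,b}$.
\end{Lem}

\begin{Lem}\label{Lem:BasicPoint}
There is a point $x\in\scrs(k)$ with $b_x$ basic.
\end{Lem}
\begin{proof}
We recall the usual argument, cf.\ \cite[Sections 1.2 and 1.3]{KMPS}. There is a special point attached to a maximal torus that is elliptic over $\qp$. By the reciprocity law, an open subgroup of inertia fixes it in the prime-to-$p$ tower, so it has a reduction $x$ by \ref{PRa}. The $G$-bundle on the Fargues--Fontaine curve attached to its shtuka is the one defined by $b_x$. This bundle is induced from the elliptic torus, so $b_x$ is basic.
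\end{proof}

\section{Fixed points of Shimura varieties}\label{Sec:Generic}

\subsection{Good compact open subgroups}
\begin{Lem}\label{Lem:Good}
The good subgroups $K^p$ are cofinal. If $K^p$ is good and $p$ is unramified in $\f$, then $\rH^1(\Gamma,K)=\{1\}$.
\end{Lem}
\begin{proof}
If $\ell$ is unramified in $\f$, then the $\cO_\f\otimes\mathbb Z_\ell$-points of a smooth affine model of $\g\otimes\Q_\ell$ with connected fibers have trivial $\rH^1$, see \cite[Section 3.4]{vHS}. So it suffices to find, for any $\ell$, arbitrarily small $\Gamma$-stable compact open subgroups of $\h(\Q_\ell)$ with trivial $\rH^1$.

By the normal basis theorem, $\Lie\h\otimes\Q_\ell$ contains a lattice $\mathfrak L$ that is free over $\mathbb Z_\ell[\Gamma]$. For large $n$, the set $K_n=\exp(\ell^n\mathfrak L)$ is a $\Gamma$-stable compact open subgroup, and $K_{n+1}$ is normal in it with quotient $\mathfrak L/\ell\mathfrak L$. This quotient has no higher cohomology. Hence a cocycle in $K_n$ can be moved into $K_{n+1}$ by an element of $K_n$. Repeating this and passing to the limit trivializes the cocycle.
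\end{proof}

\subsection{The fixed locus on the generic fiber} We view a rational point $P$ of $\ho/\g$ as a right $\g$-torsor inside $\ho$. Let $\mathscr P$ be the set of those $P$ that have an adelic point. By \cite[Section I.5.4]{Serre} and Lang's theorem, $\ho(\Q)\backslash\mathscr P=\Sha(\g,\ho)$.

For $P\in\mathscr P$, let $\g_P\subset\ho$ be its stabilizer and let $\x_P=P(\R)\cdot\x$. The Shimura datum $(\g_P,\x_P)$ is abstractly isomorphic to $\gx$, by the Hasse principle and real approximation for $\g^{\ad}$. Choose $h_P\in P(\af)$ and put $K_P=h_PK^\Gamma h_P^{-1}$. The inclusion of $\g_P$, followed by right translation by $h_P$, gives a finite morphism $\Sh_{K_P}(\g_P,\x_P)\to\Sh_{K_1}\hyo$. We represent the trivial class by $P=\g$ and $h_P=1$.

\begin{Prop}\label{Prop:Generic}
These morphisms define an open and closed immersion
\[
\coprod_{P\in\Sha(\g,\ho)}\Sh_{K_P}(\g_P,\x_P)\to\Sh_{K_1}\hyo^\Gamma.
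\]
It is an isomorphism if $\rH^1(\Gamma,K)=\{1\}$.
\end{Prop}
\begin{proof}
On complex points, the map is the quotient by $\ho(\Q)$ of
\begin{equation}\label{Eq:Uniformization}
\coprod_{P\in\mathscr P}\x_P\times P(\af)/K^\Gamma\to\mathsf Y_1\times\ho(\af)/K_1.
\end{equation}
The group $\ho(\Q)$ acts freely on the target, by SV5 and neatness. Since $\ho^\Gamma=\g$, the coset $P$ determines and is determined by the cocycle $c_\gamma=a\gamma(a)^{-1}\in\ho(\Q)$, where $a$ is any point of $P$. A point $(y,hK_1)$ coming from $P$ satisfies
\begin{equation}\label{Eq:Cocycle}
c_\gamma\cdot\gamma(y,hK_1)=(y,hK_1)\qquad\text{for all }\gamma\in\Gamma.
\end{equation}
So its class is fixed, and by freeness the point determines $P$. As $K_1\cap\g(\af)=K^\Gamma$, it follows that \eqref{Eq:Uniformization} is injective. Locally in the analytic topology, our map is the inclusion of the diagonal $\x=\mathsf Y^\Gamma$ into $\mathsf Y=\prod_\Gamma\x$. It is therefore \'etale onto the fixed locus. Being finite and injective, it is an open and closed immersion.

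Now assume that $\rH^1(\Gamma,K)=\{1\}$ and let $[y,h]$ be a fixed point. By freeness, there is a unique cocycle $c$ in $\ho(\Q)$ satisfying \eqref{Eq:Cocycle}. Then $e_\gamma=h^{-1}c_\gamma\gamma(h)$ is a cocycle in $K_1$. The map $\gamma\mapsto\chi(c_\gamma)=\chi(e_\gamma)$ is a homomorphism to $\mathsf D(\Q)\cap\chi(K_1)$, so it is trivial by neatness. Write $e_\gamma=m\gamma(m)^{-1}$ with $m\in K$. Then $\chi(m)$ is $\Gamma$-invariant, which means that $m\in K_1$. After replacing $h$ by $hm$, we have $c_\gamma=h\gamma(h)^{-1}$. Since $\rH^1(\Gamma,\h(\R))=\{1\}$ by Shapiro's lemma, the same argument gives $a\in\ho(\R)$ with $c_\gamma=a\gamma(a)^{-1}$. Thus $c$ belongs to some $P\in\mathscr P$ with $(a,h)\in P(\R)\times P(\af)$. Finally $a^{-1}y\in\mathsf Y^\Gamma=\x$, so $y\in\x_P$.
\end{proof}

\begin{Lem}\label{Lem:NotSurjective}
Under the assumptions of Theorem \ref{Thm:Ramified}, the map $\iota$ is not surjective on the generic fiber.
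\end{Lem}
\begin{proof}
Since $G$ is quasi-split and not a torus, there is an indivisible cocharacter $\lambda:\mathbb G_m\to\cG^{\mathrm{der}}$ over $\zp$. Let $\varpi$ generate the radical of $\cO_F$ and put $h=\lambda(\varpi)\in\ho(\qp)$. Then $(x,hK_1)$ is fixed by $\Gamma$ for any $x\in\x$. Suppose that some $q\in\ho(\Q)$ moves it into $\x\times\g(\af)K_1/K_1$. By freeness $q$ is $\Gamma$-invariant, so $h\in G(\qp)\cG(\cO_F)$. By the Cartan decomposition, $\lambda$ is then divisible by the ramification index of $p$ in $\f$, a contradiction.
\end{proof}

\section{A torsor on the local model}\label{Sec:Torsor}
In this section and the next, we fix $(\cG,\mu)$ and an admissible element $b$, and we let $y_0$ and $(A,\mathfrak m)$ be as in Section \ref{Sec:ILSV}.

\subsection{Descent from the absolute integral closure} By \ref{M1} and \ref{M2}, the ring $A$ is a normal domain and $A/\pi$ is reduced and Frobenius split. Let $A^+$ be an absolute integral closure of $A$, let $\Pi=\operatorname{Aut}(A^+/A)$, and let $S$ be the $p$-adic completion of $A^+$. Then $S$ is $p$-torsion free and perfectoid, and $S^\flat$ is a strictly henselian local ring.

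Let $\fP$ run over the primes of $A^+$ that are minimal over $\pi$, and put $\mathfrak p=\fP\cap A$. The $p$-adic completion $S_\fP$ of $A^+_\fP$ is of the form $\cO_C$. It contains the completed strict henselization $D_\fP$ of $A_{\mathfrak p}$, and $D_\fP/\pi$ is a separable closure of the residue field $\kappa(\mathfrak p)$. By normality, the maps
\begin{equation}\label{Eq:Injective}
A/\pi\to S/\pi\to\prod_\fP S_\fP/\pi
\end{equation}
are injective. In particular, $A=A[1/p]\cap S$ and $S=S[1/p]\cap\prod_\fP S_\fP$.

\begin{Lem}\label{Lem:DescentModPi}
Let $s\in S/\pi$ be $\Pi$-invariant. If its image in $S_\fP/\pi$ lies in $D_\fP/\pi$ for every $\fP$, then $s\in A/\pi$.
\end{Lem}
\begin{proof}
The minimal polynomial of a lift of $s$ to $A^+$ has coefficients in $A$ and is congruent to $(X-s)^d$ modulo $\pi$. If $p^n$ exactly divides $d$, then the coefficient of $X^{d-p^n}$ shows that $s^{p^n}\in A/\pi$. The image of $s$ in $D_\fP/\pi$ is thus both separable and purely inseparable over $\kappa(\mathfrak p)$, so it lies in $\kappa(\mathfrak p)$. Let $s'\in A/\pi$ be the image of $s^{p^n}$ under the $n$-th iterate of a Frobenius splitting. A splitting extends to localizations, so $s$ and $s'$ agree in every $S_\fP/\pi$. By \eqref{Eq:Injective}, they are equal.
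\end{proof}

\begin{Prop}\label{Prop:Descent}
Let $\cL\to\cL'$ be a homomorphism of smooth affine group schemes over $\cO$ that is a closed immersion on generic fibers, and let $\ell\in\cL'(S)$. Assume that the coset $\ell\cL(S)$ is $\Pi$-stable and that $\ell\cL(S_\fP)$ meets $\cL'(D_\fP[1/p])$ for every $\fP$. Then $\ell\cL(S)$ meets $\cL'(A)$.
\end{Prop}
\begin{proof}
Put $\cL_0=\cL'$. Given $\cL\to\cL_i$, let $Z_i\subset\cL_{i,k}$ be the image of $\cL_k$, which is a smooth subgroup. Let $\cL_{i+1}$ be the dilatation of $\cL_i$ along $Z_i$. It is smooth and affine, and its points in a flat $\cO$-algebra are the points of $\cL_i$ that lie in $Z_i$ modulo $\pi$, see \cite[Section 3.2]{BLR}. In particular, $\cL$ maps to $\cL_{i+1}$.

Starting with $\ell_0=\ell$, we construct $a_i\in\cL_i(A)$ such that $\ell_{i+1}=a_i^{-1}\ell_i$ lies in $\cL_{i+1}(S)$. Each $\ell_i$ inherits the two hypotheses on $\ell$. So its image in $(\cL_{i,k}/Z_i)(S/\pi)$ is $\Pi$-invariant, and over $S_\fP/\pi$ it is defined over $D_\fP/\pi$. As $S/\pi$ is local, this point lies in an affine open subset. Lemma \ref{Lem:DescentModPi}, applied to its coordinates, shows that it is defined over $A/\pi$. By smoothness it lifts to $\cL_i(A)$, and we take any lift for $a_i$.

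The closures of the generic fiber of $\cL$ in the $\cL_i$ form the standard sequence of N\'eron blow-ups, which reaches $\cL$ in finitely many steps by \cite[Theorem 1.4]{WW}. So $\cL\to\cL_N$ is a closed immersion for some $N$. The points of $\cL_{N+j}$ in a flat $\cO$-algebra are then the points of $\cL_N$ that lie in $\cL$ modulo $\pi^j$. We may multiply $a_{N+j}$ on the right by any element of $\cL(A)$, so we can choose it congruent to $1$ modulo $\pi^j$ in $\cL_N(A)$. The product $a=a_0a_1a_2\cdots$ then converges. The element $a^{-1}\ell\in\cL_N(S)$ lies in $\cL$ modulo every power of $\pi$, hence in $\cL(S)$.
\end{proof}

\subsection{Representatives}
\begin{Def}
We call $(\cG,\mu)$ \emph{standard} if $G$ has a faithful representation $\rho$ over $\qp$ with two properties. First, the weights of $\rho\circ\mu$ lie in $\{0,1\}$. Second, over $\overline\Q_p$ the restriction of $\rho$ to $\Lie G^{\mathrm{der}}$ is a direct sum of trivial representations and minuscule representations of single simple factors.
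\end{Def}

We assume until the end of Section \ref{Sec:Basic} that $(\cG,\mu)$ is standard. Let $\widetilde\cG$ be a Bruhat--Tits stabilizer group scheme with identity component $\cG$. By \cite{Landvogt}, after replacing $\rho$ by a multiple there is a $\zp$-lattice $\Lambda$ whose stabilizer in $G(\qpbr)$ is $\widetilde\cG(\zpbr)$. We view $G$ as a subgroup of $\GL(\Lambda[1/p])$. By functoriality, $\rho$ induces a map from $\M$ to a Grassmannian of $\Lambda$.

\subsubsection{} Let $y\in\M(\cO_C)$. A \emph{representative} of $y$ is an element $u\in\cG(W(\cO_C^\flat)[1/\xi])$ whose class in $\Gr_\cG(C)$ is $y$. Modifying the trivial torsor along $\xi=0$ by $y$ gives a $\cG$-torsor on the punctured spectrum of $W(\cO_C^\flat)$. Such torsors are trivial by \cite[Theorem 1.1]{Ans}, so a representative exists. It is unique up to right multiplication by $\cG(W(\cO_C^\flat))$. Therefore the coset
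\[
Q(y)=\psi(u)\,\cG(W(\cO_C))\subset G(W(\cO_C)[1/p])
\]
only depends on $y$. It satisfies
\begin{equation}\label{Eq:Equivariance}
Q(m_0y)=\varphi(m)Q(y)\qquad\text{for }m\in\cG(W(\cO_C)).
\end{equation}
Indeed, if $m=\psi(\tilde m)$, then $\varphi(\tilde m)u$ represents $m_0y$. Any $m$ has this form modulo $V^n$ for each $n$, and equality of the two cosets can be checked on all truncations.

\begin{Lem}\label{Lem:Representative}
There is $u\in\cG(W(S^\flat)[1/\xi])$ that represents the tautological point $y\in\M(S)$ after every base change $S\to\cO_C$. It is unique up to right multiplication by $\cG(W(S^\flat))$.
\end{Lem}
\begin{proof}
Since $S$ embeds in $\prod_\fP S_\fP$, an element of $W(S^\flat)[1/\xi]$ that has no pole over any $S_\fP$ lies in $W(S^\flat)$. This gives uniqueness.

Choose tensors $s_\alpha\in\Lambda^\otimes$ whose stabilizer on the generic fiber is $G$. For a perfect $k$-algebra $R$, their stabilizer in $\GL(\Lambda)(W(R))$ is $\widetilde\cG(W(R))$. Indeed, this can be checked on the residue fields of $R$. There it holds because $\widetilde\cG$ is the group smoothening of the closure of $G$, see \cite[Sections 3.6 and 7.1]{BLR}.

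The Grassmannian is homogeneous and $S$ is local, so $\rho(y)$ has a representative $u_0\in\GL(\Lambda)(W(S^\flat)[1/\xi])$. The tensors $t_\alpha=u_0^{-1}s_\alpha$ have no pole over any $S_\fP$, so they are defined over $W(S^\flat)$. Consider the arc sheaf on perfect $S^\flat$-algebras
\[
\mathcal E(R)=\{\ell\in\GL(\Lambda)(W(R)):\ell s_\alpha=t_\alpha\text{ for all }\alpha\}.
\]
Let $R$ be a complete valuation ring of rank at most one with algebraically closed fraction field, and let $\xi_0\in S^\flat$ be the reduction of $\xi$ modulo $p$. We claim that $\mathcal E(R)$ is nonempty. If $\xi_0$ is a unit in $R$, take $\ell=u_0^{-1}$. If $\xi_0$ is a pseudo-uniformizer, then $W(R)/\xi$ is of the form $\cO_C$, and we take $\ell=u_0^{-1}u'$ for a representative $u'$ of $y$. If $\xi_0=0$ in $R$, we do the same with an element $u'\in G(W(R)[1/p])$ representing $y$ in the Witt vector affine flag variety.

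The functor $\mathcal E$ commutes with products of rings, so it has a section over an arc cover of $S^\flat$. Thus it is an arc torsor under $\widetilde\cG(W(-))$. Vector bundles on perfect schemes, and hence on their Witt vectors, satisfy arc descent by \cite[Theorem 5.16]{BM}. So $\mathcal E$ comes from a $\widetilde\cG$-torsor over $W(S^\flat)$, which is trivial since $S^\flat$ is strictly henselian.

For $\ell\in\mathcal E(S^\flat)$, the element $u=u_0\ell$ fixes the $s_\alpha$. It is a point of $\widetilde\cG$ over $W(S^\flat[1/\xi_0])$ and over $W(S^\flat)[1/p\xi]$, hence over their intersection $W(S^\flat)[1/\xi]$. The idempotents of $S^\flat[1/\xi_0]$ lie in the local ring $S^\flat$, so modulo $p$ the point $u$ lies in a single component of $\widetilde\cG_k$. After right multiplication by an element of $\widetilde\cG(\zpbr)$, it lies in $\cG$.
\end{proof}

\subsection{Gauges}
\begin{Def}
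A \emph{gauge} is an element $g\in G(W(A)[1/p])$ such that $g(y)\in Q(y)$ for every continuous $\cO$-algebra map $y:A\to\cO_C$, and $g(y_0)=\sigma(b)^{-1}$.
\end{Def}

\begin{Prop}\label{Prop:Gauge}
A gauge exists, and it is unique up to right multiplication by $\cG(W(\mathfrak m))$.
\end{Prop}
\begin{proof}
Uniqueness follows from Section \ref{Sec:Bounded}, applied to Witt coordinates.

For existence, let $y\in\M(A)$ be the tautological point. Write $\rho(y)=m_0\cdot\mu_0$, where $\mu_0$ is a cocharacter of $\GL(\Lambda)$ in the class $\rho\circ\mu$ and $m\in\GL(\Lambda)(W(A))$. Put $g_0=\varphi(m)\mu_0(p)$ and $\ell=g_0^{-1}\psi(u)$, with $u$ as in Lemma \ref{Lem:Representative}. By \eqref{Eq:Equivariance} for $\GL(\Lambda)$, the element $\ell$ is integral over each $S_\fP$. Therefore $\ell\in\GL(\Lambda)(W(S))$.

For $n\ge1$, the functors $\cL(B)=\cG(W_n(B))$ and $\cL'(B)=\GL(\Lambda)(W_n(B))$ are smooth affine group schemes over $\cO$. The ghost map identifies their generic fibers with $n$-fold products, so $\cL\to\cL'$ is generically a closed immersion. We check the hypotheses of Proposition \ref{Prop:Descent} for the image of $\ell$. The coset is $\Pi$-stable by the uniqueness in Lemma \ref{Lem:Representative}.

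For the second hypothesis, it suffices to show that over $S_\fP$ the coset $Q(y)$ meets $G(W(D_\fP)[1/p])$. The closed point of $\spec D_\fP$ maps to a generic point of $\M_k$. By \ref{M3}, we can thus write $y=m'_0\lambda$ with $m'\in\cG(W(D_\fP))$. By \eqref{Eq:Equivariance}, it remains to see that $Q(\lambda)$ meets $G(W(\cO)[1/p])$. The norm of $\lambda$ is a homomorphism $r_\lambda:\Res_{\cO/\zpbr}\mathbb G_m\to\cT_{\zpbr}$. If $P$ is the minimal polynomial of $\pi$ over $\zpbr$, then
\[
r_\lambda(\pi\otimes1-1\otimes X)\in\cT\big(\zpbr[X][1/P(X)]\big).
\]
Its value at $X=[\pi^\flat]$ represents $\lambda$, because $\pi\otimes1-1\otimes[\pi^\flat]$ is a uniformizer in the tautological factor of $\cO\otimes_{\zpbr}B_{\mathrm{dR}}^+$ and a unit in the others. As $\psi([\pi^\flat])=[\pi^p]\in W(\cO)$, the image of this representative under $\psi$ lies in $G(W(\cO)[1/p])$.

So for each $n$, the set $\ell\cL(S)\cap\cL'(A)$ is a torsor under $\cG(W_n(A))$. The transition maps are surjective, and a compatible system gives $a\in\GL(\Lambda)(W(A))$ with $g_0a\in\psi(u)\cG(W(S))$. Put $g=g_0a\in G(W(A)[1/p])$. Every map $A\to\cO_C$ extends to $S$, so $g$ takes values in $Q$. Testing at an $\cO_C$-point with a representative in $Y^\flat(C)$ shows that $g(y_0)\in\sigma(b)^{-1}\cG(\zpbr)$. It remains to multiply $g$ by a constant.
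\end{proof}

\section{Fixed points at basic points}\label{Sec:Basic}

\subsection{Normalized gauges} Consider pairs $(B,\fa)$, where $B$ is an $\cO$-algebra that is complete for a finitely generated ideal $\fa$ containing $\pi$. Let $\widehat\M(B,\fa)$ be the set of $\cO$-algebra maps $A\to B$ sending $\mathfrak m$ into $\fa$, and let $\cK(B,\fa)=\cG(W(\fa))$. Formal coordinates along the unit section of $\cG$ identify the latter with $W(\fa)^{\dim G}$. For a gauge $g$, we put
\[
c(m,y)=g(m_0y)^{-1}\varphi(m)g(y).
\]
By \eqref{Eq:Equivariance} and Section \ref{Sec:Bounded}, applied to power series rings over $A$, this is integral. So each Witt coordinate of $c(m,y)$ is a power series over $A$, without constant term, in finitely many Witt coordinates of $m$. Thus $c$ is a morphism of functors $\cK\times\widehat\M\to\cK$, and
\[
c(m'm,y)=c(m',m_0y)\,c(m,y).
\]

For $\mathfrak b=\fa^n/\fa^{n+1}$, the group
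\[
\fk(\mathfrak b):=\cG(W(\fa^n))/\cG(W(\fa^{n+1}))=\prod_{i\ge0}\Lie\cG\otimes_{\zp}V^i[\mathfrak b]
\]
is central in $\cG(W(\fa))/\cG(W(\fa^{n+1}))$. Write $\fk=\fk_0\oplus\fk_+$, where $\fk_0$ is the factor $i=0$ and $\fk_+$ is the product of the others. The map $c(-,y)$ induces an endomorphism $dc$ of $\fk(\mathfrak b)$. It is given by a matrix over $k$ that does not depend on $B$, $n$ or $y$, so it can be computed for the dual numbers $\mathfrak b=k\epsilon$. We call $g$ \emph{normalized} if $dc$ vanishes on $\fk_0$.

\begin{Lem}\label{Lem:Normalized}
There is a normalized gauge.
\end{Lem}
\begin{proof}
Let $D:\fg=\fk_0(k\epsilon)\to\fk(k\epsilon)$ be the restriction of $dc$, and let $o:\fg\to T_{y_0}\M_k$ be the derivative of the orbit map. Replacing $g$ by $g\kappa$ with $\kappa\in\cG(W(\mathfrak m))$ replaces $D$ by $D-d\kappa\circ o$, and $d\kappa:T_{y_0}\M_k\to\fk(k\epsilon)$ can be any linear map. So the restriction of $D$ to $\ker o$ is independent of $g$, and we must show that it is zero.

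For $e_1,e_2\in\cG(\zpbr)$, the formula $g'(y)=\sigma(e_1)g(e_1^{-1}y)\sigma(e_2)^{-1}$ defines a gauge for $e_2be_1^{-1}$, with $D'=\Ad(\sigma e_2)\circ D\circ\Ad(e_1)^{-1}$. We may therefore assume that $b$ normalizes $T_0$. Taking $e_1=s\in\cT_0(\zpbr)$ and $e_2=bsb^{-1}$, we find
\[
D\circ\Ad(s)=\Ad(\sigma(bsb^{-1}))\circ D\qquad\text{on }\ker o.
\]
On the $i$-th factor of $\fk(k\epsilon)$, the action on the right has weights $p^{i+1}a'$, where $a'$ is a relative root or zero. Hence $D$ kills the weight $a$ subspace of $\ker o$, unless $a=0$, or $p=2$ and $a$ is twice a root.

To treat these two cases, let $\mathcal U$ be a smooth group scheme over $\zpbr$, and let $j:\mathcal U\to\cG_{\zpbr}$ be a homomorphism such that $j'=bjb^{-1}$ also extends to $\mathcal U\to\cG_{\zpbr}$. Then $\mathcal U_k$ fixes $y_0$, and for $m\in\mathcal U(W(tk[[t]]))$ we have $c(j(m),y_0)=\varphi(j'(m))$. Since $\varphi$ kills $W(k\epsilon)$, the map $D$ vanishes on the image of $\Lie\mathcal U_k$. The case $a=0$ follows by taking $\mathcal U=\cT$.

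If $a$ is twice a root, lift a vector of weight $a$ in $\ker o$ to a vector $X\in\Lie\cG_{\zpbr}$ of weight $a$. The absolute roots restricting to $a$ lie in distinct simple factors, each of type $A_{2n}$. As $(\cG,\mu)$ is standard, $\rho(X)^2=0$. Now $\rho(X)$ preserves $\breve\Lambda=\Lambda\otimes\zpbr$. It also preserves $b^{-1}\breve\Lambda$, because its reduction fixes the point $b^{-1}\breve\Lambda/p\breve\Lambda$ of the Grassmannian. So $j(t)=\exp(tX)=1+t\rho(X)$ preserves both lattices for $t\in\zpbr$. It follows that $j$ and $j'$ extend to homomorphisms $\mathbb G_a\to\widetilde\cG_{\zpbr}$, which land in $\cG_{\zpbr}$ by connectedness. We conclude by taking $\mathcal U=\mathbb G_a$.
\end{proof}

\begin{Lem}\label{Lem:Nilpotent}
If $g$ is normalized and $b$ is basic, then $dc$ is nilpotent.
\end{Lem}
\begin{proof}
The group $\cG(p\zpbr)$ fixes $y_0$. So conjugation by $\sigma(b)$ extends, over $\zpbr$, to a homomorphism $\cG^{(1)}\to\cG$, where $\cG^{(1)}$ is the dilatation along the unit section of the special fiber. Let $m\in\cG(W(tk[[t]]))$ have formal coordinates $Vz_j$. Then $\varphi(m)$ has coordinates $pz_j$, so it is the point of $\cG^{(1)}$ with coordinates $z_j$. Since $c(m,y_0)=\sigma(b)\varphi(m)\sigma(b)^{-1}$, we get
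\[
dc=p\Ad(\sigma b)\circ\mathrm{sh}
\]
on $\fk_+(k\epsilon)$, where $\mathrm{sh}(z_0,z_1,\dots)=(z_1,z_2,\dots)$ is the shift on $W(k\epsilon)$. Both sides vanish on $\fk_0$. The shift is $\sigma$-linear, so
\[
(dc)^n=p^n\Ad\big(\sigma(b)\cdots\sigma^n(b)\big)\circ\mathrm{sh}^n.
\]
As $b$ is basic, the operators $\Ad(\sigma(b)\cdots\sigma^n(b))$ are bounded. Since $p$ kills $W(k\epsilon)$, the lemma follows.
\end{proof}

\subsection{Comparison with shtukas} Assume that $b$ is basic and fix a normalized gauge $g$. Then $1-dc$ is an automorphism of $\fk$ that is the identity on $\fk_0$. Let $\cK$ act on $Y=\widehat\M\times\cK$ by
\[
m\bullet(y,\kappa)=\big(m_0y,\ c(m,y)\kappa m^{-1}\big).
\]
One should think of $(y,\kappa)$ as a display with Hodge filtration $y$ and Frobenius $(g(y)\kappa)^{-1}$, and of $m$ as a change of basis.

\begin{Lem}\label{Lem:Slice}
Each orbit in $Y(B,\fa)$ contains exactly one point of the form $(y,1)$.
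\end{Lem}
\begin{proof}
If $\kappa$ and $m$ lie in $\cG(W(\fa^n))$, then acting by $m$ changes the class of $\kappa$ in $\fk(\fa^n/\fa^{n+1})$ to $\kappa-(1-dc)m$. Existence follows by successive approximation. If $m\bullet(y,1)=(y',1)$, the same formula shows inductively that $m\in\cG(W(\fa^n))$ for all $n$.
\end{proof}

We write $r:Y\to\widehat\M$ for the resulting quotient map.

\begin{Prop}\label{Prop:Comparison}
For $u\in Y^\flat$ put $\Theta(u)=\big(y(u),\,g(y(u))^{-1}\psi(u)\big)$. Then $r\circ\Theta$ induces an isomorphism between the generic fibers of $\Mhat_{\cG,b}$ and $\spd A$. In particular, if $R_{\cG,b}$ exists, then $g$ determines an isomorphism $R_{\cG,b}\simeq A$.
\end{Prop}
\begin{proof}
Let $(B,B^+)$ be a perfectoid pair over $\breve E$. Write $\cK(B)$ and $Y(B)$ for the unions of $\cK(B^+,tB^+)$ and $Y(B^+,tB^+)$ over the pseudo-uniformizers $t$ dividing $\pi$.

\textbf{Step 1: $\Theta$ takes values in $Y(B)$.} The second component $\kappa$ of $\Theta(u)$ is integral at all rank one points, by the definition of a gauge. So $\kappa\in\cG(W(B^\circ))$. For a suitable $t$, both $g(y(u))$ and $\psi(u)$ reduce to $\sigma(b)^{-1}$ over $W(B^\circ/t)[1/p]$. Hence the values at $\kappa$ of generators of the augmentation ideal are killed by some $p^n=V^n\varphi^n$ in $W(B^\circ/t)$. The $p^n$-th powers of their Witt coordinates thus lie in $tB^\circ$, so $\kappa\in\cK(B)$. The definitions give $\Theta(m\bullet u)=\psi(m)\bullet\Theta(u)$ for $m\in\cK^\flat(B)$.

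\textbf{Step 2: Reduction to a fiber.} The maps $m\mapsto\psi(m)_0$ and $m\mapsto m_0$ send $\cK^\flat(B)$ and $\cK(B)$ onto $\cG(B^{\circ\circ})$. Let $N^\flat$ and $N$ be their kernels. Fix $u\in Y^\flat(B)$ with $\Theta(u)=(y,\kappa)$. By Theorem \ref{Thm:Gleason} and Lemma \ref{Lem:Slice}, it suffices to show that $\Theta$ induces a bijection from the $N^\flat$-orbits on the fiber of $Y^\flat(B)$ over $y$ to the $N$-orbits on the fiber of $Y(B)$ over $y$.

The points of these fibers are the $ue$ with $e\in\cK^\flat(B)$ and the $(y,\kappa a)$ with $a\in\cK(B)$. In these coordinates $\Theta$ is $\psi$, and the actions are
\[
e\mapsto\Phi^\flat(m)em^{-1},\qquad a\mapsto\Phi(m)am^{-1},
\]
where $\Phi^\flat(m)=u^{-1}\varphi(m)u\in\cK^\flat(B)$ and $\Phi(m)=\kappa^{-1}c(m,y)\kappa$.

\textbf{Step 3: Filtrations.} For a pseudo-uniformizer $\varpi\in B^{\flat+}$ put $t=(\varpi^\sharp)^p$ and
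\[
U_n^\flat=\cG\big([\varpi]^nW(B^{\flat+})\big),\qquad U_n=\cG\big(W(t^nB^+)\big).
\]
We choose $\varpi$ so that $(y,\kappa)\in Y(B^+,tB^+)$ and so that the finitely many given group elements lie in $U_1^\flat$ or $U_1$. Then $U_n/U_{n+1}=\fk(t^nB^+/t^{n+1}B^+)$, and we have the following.
\begin{enumerate}[label=(\roman*)]
\item $\Phi^\flat(N^\flat\cap U_n^\flat)\subset U_{n+1}^\flat$. Indeed, $\Phi^\flat(m)$ is integral and is congruent to $1$ modulo $[\varpi]^{pn}$ after inverting $\xi$. But $\xi$ is a nonzero divisor modulo $[\varpi]^{pn}$.
\item The map $\psi:U_n^\flat\to U_n/U_{n+1}$ has image $\fk_0$ and kernel $(N^\flat\cap U_n^\flat)U_{n+1}^\flat$. This is because $[t^n](z_0,z_1,\dots)=(t^nz_0,t^{pn}z_1,\dots)$.
\item The image of $N\cap U_n$ in $U_n/U_{n+1}$ is $\fk_+$, and $\Phi$ induces $dc$ on it. Moreover $\fk=\fk_0\oplus(1-dc)\fk_+$, and $1-dc$ is injective.
\end{enumerate}

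\textbf{Step 4: Successive approximation.} Let $a\in U_1$, and suppose that $a\equiv\Phi(m)\psi(e)m^{-1}$ modulo $U_n$. Multiplying $e$ by $e'\in U_n^\flat$ and $m$ by $m'\in N\cap U_n$ changes the right side by the central element $\psi(e')-(1-dc)m'$ of $U_n/U_{n+1}$. By (ii) and (iii), we can thus improve the congruence to one modulo $U_{n+1}$. In the limit we get surjectivity.

For injectivity, we may take $u$ to be one of the two points to be compared. So suppose that $\psi(e)=\Phi(m)m^{-1}$ with $e\in U_n^\flat$ and $m\in N\cap U_n$. By (ii) and (iii), we have $m\in U_{n+1}$ and $e\in m'U_{n+1}^\flat$ for some $m'\in N^\flat\cap U_n^\flat$. Acting by $m'$ replaces $e$ by an element of $U_{n+1}^\flat$, by (i). It replaces $m$ by $\psi(m')m$, which lies in $U_{n+1}$ by (ii). The product of the successive elements $m'$ converges to an element of $N^\flat$ that carries $e$ to $1$.

The last assertion of the proposition follows from Section \ref{Sec:Bounded}.
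\end{proof}

\subsubsection{} Let $f:(\cG,\mu)\to(\cG',\mu')$ be a morphism of standard pairs with the same reflex field, such that $b'=f(b)$ is also basic. Choose a normalized gauge $g'$ for $b'$. By Section \ref{Sec:Bounded}, there is $\kappa_f\in\cG'(W(\mathfrak m))$ with $f(g(y))=g'(f(y))\kappa_f(y)$. Proposition \ref{Prop:Comparison} turns $\Mhat_{\cG,b}\to\Mhat_{\cG',b'}$ into a morphism $\hat f:\spf A\to\spf A'$.

\begin{Lem}\label{Lem:Functoriality}
If $\kappa_f=1$, then $\hat f$ is the map induced by the map of local models. If $\fg\to T_{y_0}\M_k$ is surjective, then these two maps agree on $T_{y_0}\M_k$.
\end{Lem}
\begin{proof}
The definitions give
\[
c'(f(m),f(y))\,\kappa_f(y)=\kappa_f(m_0y)\,f(c(m,y)).
\]
So $(y,\kappa)\mapsto(f(y),\kappa_f(y)f(\kappa))$ is an equivariant map $Y\to Y'$. It sends $\Theta(u)$ to $\Theta'(f(u))$, and hence $\hat f(y)=r'(f(y),\kappa_f(y))$. This proves the first claim. For the second, take $y=y_0$ and $m\in\fk_0(k\epsilon)$ in the displayed formula. As both gauges are normalized, we get $\kappa_f(m_0y_0)=1$.
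\end{proof}

\subsection{Fixed points} Let $\cH=\Res_{\cO_F/\zp}\cG_{\cO_F}$ be as in Section \ref{Sec:Main}. The representation $\rho\otimes\f$ shows that $(\cH,\mu)$ is standard, and a basic element of $G(\qpbr)$ stays basic for $\cH$.

\begin{Prop}\label{Prop:Basic}
Assume that $(\cG,\mu)$ is standard, that $b$ is basic, and that $R_{\cG,b}$ and $R_{\cH,b}$ exist. Then Theorem \ref{Thm:Local} holds for $b$.
\end{Prop}
\begin{proof}
The special fibers are reduced by Proposition \ref{Prop:Comparison} and \ref{M2}.

Suppose first that $p$ is unramified in $\f$, so that $\rH^1(\Gamma,\cO_F)=0$. Let $I=\operatorname{Hom}(\cO_F,\zpbr)$. The group $\Gamma$ acts simply transitively on $I$, commuting with $\sigma$. We have $\cH_{\zpbr}=\cG_{\zpbr}^I$ and $\M_{\cH,\mu}=\M^I$. Being $\sigma$-linear, the maps $\varphi$ and $\psi$ carry the factor $\tau\in I$ to the factor $\sigma\tau$. Given a normalized gauge $g$ for $\cG$, the formula
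\[
g_\cH(y)_{\sigma\tau}=g(y_\tau)
\]
therefore defines a gauge for $\cH$. It is normalized, because $c_\cH(m,y)_{\sigma\tau}=c(m_\tau,y_\tau)$. For these gauges $\kappa_f=1$, both when $f$ is the diagonal $\cG\to\cH$ and when $f$ is an element of $\Gamma$. By Lemma \ref{Lem:Functoriality}, the map $\spf R_{\cG,b}\to\spf R_{\cH,b}$ is the diagonal $\spf A\to(\spf A)^I$, with $\Gamma$ permuting the factors. This proves (2) and (3).

Now suppose that $\cG$ is reductive. Then $\M=\cG_\cO/\mathcal Q$ for a parabolic subgroup $\mathcal Q$, the stabilizer of a point $\lambda$ as in \ref{M3}. By \ref{M3} for $\cH$, the orbit map of $\cH_\cO$ through the image of $\lambda$ is smooth. Its stabilizer is thus flat, so it is the restriction of scalars of $\mathcal Q$. As $\cG(k)$ acts transitively on $\M(k)$, it follows that $\Lie\cH_k$ surjects onto the tangent space of the special fiber of $\M_{\cH,\mu}$ at $y_0$. It also follows that this tangent space is $T_{y_0}\M_k\otimes_{\mathbb F_p}\cO_F/p$, with $\Gamma$ acting on the second factor.

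By Lemma \ref{Lem:Functoriality}, the map $\spf R_{\cG,b}\to\spf R_{\cH,b}$ is therefore given on tangent spaces of special fibers, $\Gamma$-equivariantly, by
\[
T_{y_0}\M_k\to T_{y_0}\M_k\otimes_{\mathbb F_p}\cO_F/p .
\]
This map is injective, which proves (2). The $\Gamma$-invariants of its target form the tangent space of the special fiber of $(\spf R_{\cH,b})^\Gamma$. They are computed by the exact sequence
\[
0\to\mathbb F_p\to(\cO_F/p)^\Gamma\to\rH^1(\Gamma,\cO_F)[p]\to0,
\]
in which $\rH^1(\Gamma,\cO_F)$ is a finite $p$-group. Let $d=\dim\M_k$. If this group vanishes, then the ring of $(\spf R_{\cH,b})^\Gamma$ is a quotient of $\cO[[X_1,\dots,X_d]]$. It surjects onto $R_{\cG,b}\simeq\cO[[X_1,\dots,X_d]]$, so the two rings are equal. If the group is nonzero and $d>0$, then the tangent spaces differ.
\end{proof}

\section{Fixed points of integral local Shimura varieties}\label{Sec:Local}

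\subsection{Closures of central leaves} In this subsection $\gx$ is of Hodge type. Then $\scrs$ is finite over a Siegel moduli scheme, and each $x\in\scrs(k)$ gives an abelian variety $\mathcal A_x$. We use three known results.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} Let $x\in\scrs(k)$ and $h\in G(\qpbr)$, and assume that $b'=h^{-1}b_x\sigma(h)$ is admissible. Then there is $x'\in\scrs(k)$ with $b_{x'}=b'$, together with a $p$-power quasi-isogeny between $\mathcal A_x$ and $\mathcal A_{x'}$ that is given by $h$ on isocrystals. It respects the level structures, and the polarizations up to a scalar. This is the uniformization of isogeny classes proved in \cite{DvHKZ}.
\item\label{L2} For admissible $b$, there is a bounded set $\Omega\subset G(\qpbr)$ such that every admissible element of the class $[b]\in B(G)$ is $h^{-1}b\sigma(h)$ for some $h\in\Omega$. See \cite{RZ}.
\item\label{L3} Let $\mathcal I\subset\cG(\zpbr)$ be a $\sigma$-stable Iwahori subgroup. For admissible $b$, there is $w\in\operatorname{Adm}(\mu^{-1})$ with $\mathcal Iw\mathcal I\subset[b]$. This is due to He, see \cite[Section 5]{HR}.
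\end{enumerate}

\begin{Prop}\label{Prop:Leaves}
Let $b$ be admissible, and let $C_b$ be the set of $x\in\scrs(k)$ such that $b_x$ is $\sigma$-conjugate to $b$ under $\cG(\zpbr)$. Then the Zariski closure $\overline{C}_b$ contains a basic point. In particular, $C_b$ is nonempty.
\end{Prop}
\begin{proof}
We first find a basic point in the closure of the Newton stratum $N_b\subset\scrs_k$ of $[b]$. Take $w$ as in \ref{L3} and a reduced expression $w=s_1\cdots s_n\tau$, with $\tau$ of length zero. A lift $\dot\tau$ is admissible and basic. There is only one basic class in $B(G,\mu^{-1})$, so Lemma \ref{Lem:BasicPoint} and \ref{L1} give a point $x_0$ with $b_{x_0}=\dot\tau$.

Let $\mathcal Q_j$ be the parahoric group scheme over $\zpbr$ with points $\mathcal I\cup\mathcal Is_j\mathcal I$. By smoothness, there is $h_j\in\mathcal Q_j(\zpbr[[X]])$ with $h_j(0)=1$ whose image in $\mathcal Q_j(k((X)))$ lies outside the subgroup corresponding to $\mathcal I$. Let $B$ be a completed algebraic closure of $k((t))$ and put
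\[
h=h_1([t])\cdots h_n([t])\,\dot\tau\in G(W(\cO_B)[1/p]).
\]
Then $h\equiv\dot\tau$ modulo $[t]$, and over $B$ the element $h$ lies in the Iwahori double coset of $w$. So $h^{-1}$ is a point of the sheaf $Y^\flat$ attached to $\dot\tau$. By Theorem \ref{Thm:Gleason}, it gives a local map $\widehat\cO_{x_0}\to\cO_B$ that sends the generic point of $\spec\cO_B$ into $N_b$. Hence $x_0\in\overline{N}_b$.

For an integer $e$, let $Z_e$ be the moduli scheme of triples $(x,x',f)$, where $x$ and $x'$ are points of $\scrs_k$ and $f$ is a $p$-power quasi-isogeny between their abelian varieties. We require that $f$ respects level structures and polarizations as in \ref{L1}, and that $p^ef$ and $p^ef^{-1}$ are isogenies. The projections $Z_e\to\scrs_k$ are proper, since this holds in the Siegel case. By \ref{L1} and \ref{L2}, for large $e$ the closed set $\mathrm{pr}_1(\mathrm{pr}_2^{-1}\overline{C}_b)$ contains $N_b(k)$. As $N_b$ is locally closed, this set also contains $x_0$.

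So there is $x_1\in\overline{C}_b(k)$ with $\mathcal A_{x_1}$ isogenous to $\mathcal A_{x_0}$. The Newton cocharacter of $x_1$ is the sum of that of $x_0$, which is central, and a rational cocharacter $\nu$ of the derived group. These are orthogonal for the positive definite trace form of the Hodge embedding. The two abelian varieties have the same slopes, so $\nu=0$ and $x_1$ is basic.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Local}}\label{Sec:ProofLocal}

\subsubsection{} Assume first that $\gx$ is of Hodge type and that $(\cG,\mu)$ is standard. By Proposition \ref{Prop:Leaves}, every admissible $b$ is of the form $b_x$. Lemma \ref{Lem:Completions} then shows that $R_{\cG,b}$ and $R_{\cH,b}$ exist. It also translates the conclusions of (1), (2) and (3) for $b_x$ into the following conditions on $x$:
\begin{enumerate}
\item the special fibers of $\scrs$ and $\scrs_1$ are reduced at $x$ and $\iota(x)$;
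\item the map $\scrs\to\scrs_1$ is unramified at $x$;
\item the map $\iota:\scrs\to\scrs_1^\Gamma$ is \'etale at $x$.
\end{enumerate}
Each is an open condition on $\scrs_k$. If one of them fails for $b$, then it fails on $C_b$, hence on $\overline{C}_b$, and hence at a basic point by Proposition \ref{Prop:Leaves}. The theorem thus follows from Proposition \ref{Prop:Basic}.

\subsubsection{} In general, \cite[Proposition 2.3.10]{Deligne} provides a datum $(\g',\x')$ of Hodge type with the same adjoint datum as $\gx$. Its symplectic representation restricts on the derived group to a sum of minuscule representations of single simple factors. So the corresponding pair $(\cG',\mu')$ is standard. We take the auxiliary CM fields and partial CM types in this construction to be induced from an imaginary quadratic field in which $p$ splits. The local reflex field of $(\g',\x')$ is then that of the adjoint datum, so it is contained in $E$.

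Up to $\sigma$-conjugacy under $\cG^{\ad}(\zpbr)$, the image $b^{\ad}$ of $b$ lifts to an admissible $b'\in G'(\qpbr)$. To see this, write $\cG^{\ad}(\zpbr)=J\cdot\cT^{\ad}(\zpbr)$, where the normal subgroup $J$ is the image of the parahoric subgroup of the simply connected cover. After $\sigma$-conjugation we have $b^{\ad}=jt\dot w$ with $j\in J$ and $t\in\cT^{\ad}(\zpbr)$, where $\dot w$ normalizes $T^{\ad}$ and comes from an admissible element of $G'(\qpbr)$. By Lang's theorem, $t=m^{-1}\dot w\sigma(m)\dot w^{-1}$ for some $m\in\cT^{\ad}(\zpbr)$. Then $mb^{\ad}\sigma(m)^{-1}\in J\dot w$ has an admissible lift.

By Section \ref{Sec:AdIso}, the map $\Mhat_{\cG,b}\to\Mhat_{\cH,b}$ is $\Gamma$-equivariantly isomorphic to the base change to $\cO$ of the corresponding map for $(\cG',b')$. The base changes of $R_{\cG',b'}$ and $R_{\cH',b'}$ are flat, with normal generic fiber and reduced special fiber, so they are normal. The remaining assertions are unaffected by a finite flat extension of the base ring. \qed

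\section{Fixed points of integral models of Shimura varieties}\label{Sec:Integral}

\subsection{The natural map is a closed immersion}
\begin{Prop}\label{Prop:Closed}
The map $\iota$ is a closed immersion. It is an open immersion if $\rH^1(\Gamma,\cO_F)=0$.
\end{Prop}
\begin{proof}
On the generic fiber both claims follow from Proposition \ref{Prop:Generic}. To show that $\scrs\to\scrs_1$ is proper, we use the valuative criterion. By flatness, it suffices to consider a strictly henselian discrete valuation ring $R$ of mixed characteristic and a point $x\in\scrs(R[1/p])$ such that $\iota(x)$ extends over $R$. The fiber of the prime-to-$p$ tower over $x$ embeds in the fiber over $\iota(x)$, on which the Galois group of $R[1/p]$ acts trivially. So $x$ lifts to the limit of the tower, and it extends over $R$ by \ref{PRa}.

By Theorem \ref{Thm:Local} and Lemma \ref{Lem:Completions}, the map $\scrs\to\scrs_1$ is unramified. Suppose that $x,x'\in\scrs(k)$ have the same image $z$. By Lemma \ref{Lem:Completions}, an invariant section of $\mathcal P_z$ identifies both $\widehat\cO_x$ and $\widehat\cO_{x'}$ with the same quotient $R_{\cG,b}$ of $\widehat\cO_z$. A point of $R_{\cG,b}$ in a finite extension of $\cO$ then gives lifts of $x$ and $x'$ with the same image in $\scrs_1$. These lifts agree on the generic fiber, so $x=x'$. Thus $\iota$ is proper, unramified and universally injective, and so it is a closed immersion.

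If $\rH^1(\Gamma,\cO_F)=0$, then Theorem \ref{Thm:Local} shows that $\iota$ is also \'etale, so it is open.
\end{proof}

\subsection{Proofs of Theorems \ref{Thm:Unramified} and \ref{Thm:Ramified}}\label{Sec:ProofMain}

\begin{proof}[Proof of Theorem \ref{Thm:Unramified}]
\textbf{Part (1):} The map $\iota$ is an open and closed immersion by Proposition \ref{Prop:Closed}. The generic fiber of $\scrs_1^\Gamma$ is smooth. Let $z\in\scrs_1^\Gamma(k)$. Since $\cH(\zpbr)=\prod_\Gamma\cG(\zpbr)$ has trivial $\rH^1$, the torsor $\mathcal P_z$ has an invariant section. The resulting element $b$ is admissible for $\cG$, because $\M_{\cH,\mu}=\prod_\Gamma\M_{\cG,\mu}$. By Lemma \ref{Lem:Completions} and Theorem \ref{Thm:Local}, the complete local ring of $\scrs_1^\Gamma\otimes\cO$ at $z$ is $R_{\cG,b}$, which is normal and flat.

\textbf{Part (2):} Cofinality is Lemma \ref{Lem:Good}. For good $K^p$, Lemma \ref{Lem:Good} and Proposition \ref{Prop:Generic} give the isomorphism on the generic fiber. By uniqueness of canonical models, translation by $h_P$ identifies the models of levels $h_PK_1h_P^{-1}$ and $K_1$. So by functoriality the isomorphism extends to a morphism
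\[
\coprod_P\scrs_{K_P}(\g_P,\x_P)\to\scrs_1,
\]
which lands in $\scrs_1^\Gamma$ by flatness. It is proper by the argument of Proposition \ref{Prop:Closed}. Conjugation by $h_P$ identifies the underlying map of group schemes at $p$ with $\cG\to\cH_1$, so it is unramified by Theorem \ref{Thm:Local}. We therefore have a finite morphism of flat $\cO_E$-schemes that is an isomorphism on generic fibers. Its target $\scrs_1^\Gamma$ is normal by part (1), so it is an isomorphism.

\textbf{Part (3):} The first claim follows from part (2). If $\Sha(\g,\ho)$ is nontrivial, then $\iota$ is not surjective on the generic fiber, by Proposition \ref{Prop:Generic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Ramified}]
By Proposition \ref{Prop:Closed} and Lemma \ref{Lem:NotSurjective}, it remains to show that $\iota$ is not an open immersion when $\rH^1(\Gamma,\cO_F)\ne0$. There is a basic point $x\in\scrs(k)$ by Lemma \ref{Lem:BasicPoint}. By Lemma \ref{Lem:Completions} and the converse in Theorem \ref{Thm:Local}, the map $\iota$ is not \'etale at $x$.
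\end{proof}

\begin{Rem}\label{Rem:Parahoric}
If $p$ ramifies in $\f$ and $\cH$ is parahoric, then $\cG$ is reductive. So the two cases treated above are the only ones in which $\cH$ is parahoric. We do not consider other $\Gamma$-stable parahoric levels at a ramified prime.

To prove the claim, note that $\cG$ remains parahoric over an extension of $\qpbr$ of degree $e>1$. Taking the centralizer of $\cT_0$, we see that the connected N\'eron model of $T$ commutes with this base change. By \cite{CY}, the base change conductor of a torus is half its Artin conductor, so the Artin conductor of $T$ is multiplied by $e$. Its Swan part is multiplied by at most $e$ and its tame part does not increase, so $T$ is split over $\qpbr$. For each root $a$, the levels of the root groups of $\cG$ attached to $a$ and $-a$ add up to $0$ or $v(p)$. They also add up to $0$ or $v(p)/e$. Hence they add up to $0$, and $\cG$ is reductive.
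\end{Rem}

\begin{thebibliography}{99}
\bibitem{Ans} J. Ansch\"utz, \emph{Extending torsors on the punctured $\spec(A_{\mathrm{inf}})$}, J. Reine Angew. Math. 783 (2022).
\bibitem{AGLR} J. Ansch\"utz, I. Gleason, J. Louren\c{c}o and T. Richarz, \emph{On the $p$-adic theory of local models}, arXiv:2201.01234.
\bibitem{BM} B. Bhatt and A. Mathew, \emph{The arc-topology}, Duke Math. J. 170 (2021).
\bibitem{BMS} B. Bhatt, M. Morrow and P. Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 128 (2018).
\bibitem{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.
\bibitem{BP} O. B\"ultel and G. Pappas, \emph{$(G,\mu)$-displays and Rapoport--Zink spaces}, J. Inst. Math. Jussieu 19 (2020).
\bibitem{CL} R. Cass and J. Louren\c{c}o, \emph{Mod $p$ sheaves on Witt flags}, arXiv:2503.01796.
\bibitem{CY} C.-L. Chai and J.-K. Yu, \emph{Congruences of N\'eron models for tori and the Artin conductor}, with an appendix by E. de Shalit, Ann. of Math. 154 (2001).
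\bibitem{DvHKZ} P. Daniels, P. van Hoften, D. Kim and M. Zhang, \emph{On a conjecture of Pappas and Rapoport}, arXiv:2403.19771.
\bibitem{DY} P. Daniels and A. Youcis, \emph{Canonical integral models of Shimura varieties of abelian type}, arXiv:2402.05727.
\bibitem{Deligne} P. Deligne, \emph{Vari\'et\'es de Shimura: interpr\'etation modulaire, et techniques de construction de mod\`eles canoniques}, Proc. Sympos. Pure Math. 33, part 2, 1979.
\bibitem{GL} I. Gleason and J. Louren\c{c}o, \emph{Tubular neighborhoods of local models}, Duke Math. J. 173 (2024).
\bibitem{HR} X. He and M. Rapoport, \emph{Stratifications in the reduction of Shimura varieties}, Manuscripta Math. 152 (2017).
\bibitem{Hoff} M. Hoff, \emph{On parahoric $(\mathcal G,\mu)$-displays}, arXiv:2311.00127.
\bibitem{vHS} P. van Hoften and J. Sempliner, \emph{On the Piatetski-Shapiro construction for integral models of Shimura varieties}, arXiv:2403.10653.
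\bibitem{vHS2} P. van Hoften and J. Sempliner, \emph{A geometric Jacquet--Langlands correspondence for Shimura varieties}, arXiv:2609.08549.
\bibitem{dJ} A. J. de Jong, \emph{Crystalline Dieudonn\'e module theory via formal and rigid geometry}, Publ. Math. IH\'ES 82 (1995).
\bibitem{KMPS} M. Kisin, K. Madapusi Pera and S. W. Shin, \emph{Honda--Tate theory for Shimura varieties}, Duke Math. J. 171 (2022).
\bibitem{KP} M. Kisin and G. Pappas, \emph{Integral models of Shimura varieties with parahoric level structure}, Publ. Math. IH\'ES 128 (2018).
\bibitem{KPZ} M. Kisin, G. Pappas and R. Zhou, \emph{Integral models of Shimura varieties with parahoric level structure, II}, arXiv:2409.03689.
\bibitem{Landvogt} E. Landvogt, \emph{Some functorial properties of the Bruhat--Tits building}, J. Reine Angew. Math. 518 (2000).
\bibitem{MW} S. Mao and P. Wu, \emph{Canonical extensions of $p$-adic shtukas on toroidal compactifications of Shimura varieties}, arXiv:2605.30086.
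\bibitem{Oort} F. Oort, \emph{Foliations in moduli spaces of abelian varieties}, J. Amer. Math. Soc. 17 (2004).
\bibitem{Pappas} G. Pappas, \emph{On integral models of Shimura varieties}, Math. Ann. 385 (2023).
\bibitem{PRglobal} G. Pappas and M. Rapoport, \emph{$p$-adic shtukas and the theory of global and local Shimura varieties}, Camb. J. Math. 12 (2024).
\bibitem{PRlocal} G. Pappas and M. Rapoport, \emph{On integral local Shimura varieties}, arXiv:2204.02829.
\bibitem{RZ} M. Rapoport and T. Zink, \emph{A finiteness theorem in the Bruhat--Tits building: an application of Landvogt's embedding theorem}, Indag. Math. 10 (1999).
\bibitem{SW} P. Scholze and J. Weinstein, \emph{Berkeley lectures on $p$-adic geometry}, Ann. of Math. Stud. 207, 2020.
\bibitem{Serre} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.
\bibitem{WW} W. C. Waterhouse and B. Weisfeiler, \emph{One-dimensional affine group schemes}, J. Algebra 66 (1980).
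\bibitem{Yang} J. Yang, \emph{$2$-adic integral models of some Shimura varieties with parahoric level structure}, arXiv:2301.12981.
\bibitem{Zink} T. Zink, \emph{The display of a formal $p$-divisible group}, Ast\'erisque 278 (2002).
\end{thebibliography}
\end{document}
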